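\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\allowdisplaybreaks

\title{A Short Proof of the Optimal Memory-Rate Tradeoff in Secure Coded Caching for Small Buffer or Small Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study secure coded caching with $N$ files and $K$ users, in which a user must learn nothing about the files it does not request. Fang, Liu and Kang determined both end-points of the optimal memory-rate tradeoff and, for two files, its first segment. We give a short, self-contained proof of these results and of their general achievability theorem. All the converses follow from one elementary entropy inequality, applied twice with the roles of caches and delivery signals exchanged. The security of all the schemes follows from one counting argument. A small change in the second application of the inequality also determines the last segment of the tradeoff for all $N\ge2$ and $K\ge3$.
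\end{abstract}

\section{Introduction}

Coded caching originates with Maddah-Ali and Niesen \cite{MAN}. A server holds $N$ files and serves $K$ users over a shared link. It fills a cache of $M$ files' worth at every user before any request is known, and later answers all the requests with one broadcast of $R$ files' worth. The central question is how small $R$ can be for a given $M$.

Ravindrakumar \emph{et al.} \cite{PCC} added the requirement that a user learn nothing about the files it has not asked for, and gave an order-optimal scheme based on secret sharing. Later work on this \emph{secure} coded caching problem lowered the average rate \cite{Suthan} and the subpacketization \cite{PDA}, and treated device-to-device \cite{D2D}, shared-cache \cite{Shared} and multi-access \cite{Lifting} networks.

For arbitrary $N$ and $K$, Fang, Liu and Kang \cite{FLK} found the least rate at $M=1$ and the least cache size at $R=1$. They also improved the scheme of \cite{PCC} and found the first segment of the tradeoff for $N=2$. Their proof has three separate converses. Those for the end-points rest on four structural lemmas. The one for the segment symmetrizes the scheme as in \cite{Tian} and combines six auxiliary inequalities. Security is checked scheme by scheme, through rank calculations and chains of mutual informations.

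Two more recent papers of the same authors are the closest to our argument. Reference \cite{Joint} treats a more restrictive model in which the demands must also be hidden. It shares the differences of the files with a reference file, and proves privacy by constructing a simulator. Its converse adds caches in sequence while conditioning on a fixed ``anchor'' user, and a complementary converse handles rates near one. Those converses concern schemes whose signals are all independent of the files, which is not required here, and the end-points of the two models differ. Reference \cite{Three} finds the whole tradeoff of the present model for $K=3$.

This paper reproves all four theorems of \cite{FLK}, using only linear algebra and the basic properties of entropy. Its contributions are as follows.

\noindent
1) In terms of achievability, we replace all the security verifications with one count (Lemma~\ref{lem:count}): a user who learns at most one file's worth of information, and decodes a file, learns nothing else. The schemes are those of \cite{PCC,FLK,Joint}, rewritten so that decoding is a single identity.

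\noindent
2) In terms of converse, we show that the small-buffer and small-rate bounds are the same inequality (Lemma~\ref{lem:tri}). Its first application adapts the anchor argument of \cite{Joint} and gives both the end-point $M=1$ and the two-file segment. Its second application gives the end-point $R=1$. No structural lemma or symmetrization is needed.

\noindent
3) As a by-product, we obtain the segment of the tradeoff that ends at $R=1$. To our knowledge, this is new for $K\ge4$.

Section~\ref{sec:model} describes the model and Section~\ref{sec:main} states the results. Sections~\ref{sec:ach} and~\ref{sec:conv} contain the achievability and converse proofs, and Section~\ref{sec:concl} concludes.

\section{System Model}\label{sec:model}

\textit{Notation}: We write $[a:b]=\{a,\ldots,b\}$ and $[b]=[1:b]$; these sets may be empty. For an index set $\mathcal I$, we write $Y_{\mathcal I}=(Y_i:i\in\mathcal I)$. Entropy is measured in units of one file.

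Let $N,K\ge2$. The files $\mathbf W=(W_1,\ldots,W_N)$ are independent and uniform on $\mathbb F_q^F$, so $H(W_n)=1$. The server also has private randomness $S$, independent of $\mathbf W$. In the \emph{placement phase}, user $k$ stores a function $Z_k$ of $(\mathbf W,S)$ with at most $MF$ symbols. In the \emph{delivery phase}, a public demand $\mathbf d=(d_1,\ldots,d_K)\in[N]^K$ arrives, and the server broadcasts a function $X_{\mathbf d}$ of $(\mathbf W,S)$ with at most $RF$ symbols. Thus all caches and all signals are jointly distributed, with $H(Z_k)\le M$ and $H(X_{\mathbf d})\le R$. We call $\mathbf d$ \emph{constant} if $d_1=\cdots=d_K$.

The following must hold for every $\mathbf d$ and every $k$.

\textit{Correctness condition:}
\begin{equation}\label{eq:dec}
H(W_{d_k}\mid Z_k,X_{\mathbf d})=0.
\end{equation}

\textit{Security condition:}
\begin{equation}\label{eq:sec}
I(W_{[N]\setminus\{d_k\}};Z_k,X_{\mathbf d})=0.
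\end{equation}

A pair $(M,R)$ is \emph{securely achievable} if such schemes exist for arbitrarily large $F$. The optimal tradeoff $R_S^\star(M)$ is the infimum of the rates $R$ for which $(M,R)$ is securely achievable.

\section{Main Result}\label{sec:main}

Theorems~\ref{th:1}--\ref{th:4} are the results of \cite{FLK}, with the same numbering. Theorem~\ref{th:5} is the by-product.

\begin{Theorem}[end-point at $M=1$]\label{th:1}
For all $N,K\ge2$,
\[
R_S^\star(1)=\begin{cases}K-1,&N=2,\\ K,&N\ge3.\end{cases}
\]
\end{Theorem}
\begin{IEEEproof}
See Sections~\ref{sec:a1} and~\ref{sec:c1}.
\end{IEEEproof}

\begin{Theorem}[end-point at $R=1$]\label{th:2}
For all $N,K\ge2$, the least cache size at which rate $1$ is securely achievable is $(N-1)(K-1)$. Moreover, $R_S^\star(M)=1$ if and only if $M\ge(N-1)(K-1)$.
\end{Theorem}
\begin{IEEEproof}
See Sections~\ref{sec:a2} and~\ref{sec:c2}.
\end{IEEEproof}

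\begin{Theorem}[general achievable scheme]\label{th:3}
For $N\ge2$, $K\ge3$ and $t\in[K-2]$, the following pair is securely achievable:
\begin{equation}\label{eq:points}
(M,R)=\left(1+\frac{(N-1)t}{K-t},\ \frac{K}{t+1}\right).
\end{equation}
\end{Theorem}
\begin{IEEEproof}
See Section~\ref{sec:a3}.
\end{IEEEproof}

\begin{Remark}
We have stated Theorem~\ref{th:3} with the cache size of \cite{Joint}. Since $\binom Kt-\binom{K-1}{t-1}=\binom{K-1}{t}$, the cache size in \cite{FLK} is $\frac{Nt}{K-t}+1-1/\binom{K-1}{t}$. This exceeds the one in \eqref{eq:points} by $\bigl(\binom{K-1}{t-1}-1\bigr)/\binom{K-1}{t}\ge0$, so the statement of \cite{FLK} follows.
\end{Remark}

\begin{Theorem}[first segment for two files]\label{th:4}
For $N=2$, $K\ge3$ and $1\le M\le\frac K{K-1}$,
\[
R_S^\star(M)=\tfrac12\bigl(K(K-1)-(K-1)(K-2)M\bigr).
\]
\end{Theorem}
\begin{IEEEproof}
The line joins the point $(1,K-1)$ of Theorem~\ref{th:1} to the point $(\frac K{K-1},\frac K2)$ of Theorem~\ref{th:3} with $t=1$, so memory sharing achieves it. The converse is in Section~\ref{sec:c1}.
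\end{IEEEproof}

\begin{Theorem}[last segment]\label{th:5}
Let $N\ge2$, $K\ge3$ and $\lambda=(N-1)\binom K2-(K-1)$. For $1+\frac12(N-1)(K-2)\le M\le(N-1)(K-1)$,
\[
R_S^\star(M)=1+\frac{(N-1)(K-1)-M}{\lambda}.
\]
\end{Theorem}
\begin{IEEEproof}
The line joins the point of Theorem~\ref{th:3} with $t=K-2$ to the point of Theorem~\ref{th:2}, so memory sharing achieves it. The converse is in Section~\ref{sec:c3}.
\end{IEEEproof}

\begin{Remark}
The case $K=3$ of Theorem~\ref{th:5} is in \cite{Three}, and \cite{Joint} has a counterpart for hidden demands. Theorem~\ref{th:5} is not used in proving Theorems~\ref{th:1}--\ref{th:4}.
\end{Remark}

\section{Achievability Proofs}\label{sec:ach}

By grouping symbols, we may compute in an extension field $\mathbb F$ of $\mathbb F_q$ with at least $2^K$ elements. A file is one element of $\mathbb F$ in Sections~\ref{sec:a1} and~\ref{sec:a2}, and a vector over $\mathbb F$ in Section~\ref{sec:a3}. A \emph{key} is a uniform element of $\mathbb F$, drawn independently of the files and of all other randomness.

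Running schemes with independent randomness on disjoint parts of the files preserves \eqref{eq:dec} and \eqref{eq:sec}. This gives arbitrarily large $F$. It also gives memory sharing with rational weights, which suffices because $R_S^\star$ is an infimum.

\begin{Lemma}[security by counting]\label{lem:count}
Suppose that user $k$ can decode $W_{d_k}$, and that its observation $(Z_k,X_{\mathbf d})$ splits into two parts $(U,V)$, where $U$ has the size of one file and $V$ is independent of $\mathbf W$. Then \eqref{eq:sec} holds.
\end{Lemma}
\begin{IEEEproof}
By the chain rule, decodability and the independence of the files,
\[
1+I(W_{[N]\setminus\{d_k\}};U,V)=I(\mathbf W;U,V)\le I(\mathbf W;V)+H(U)\le1.
\]
\end{IEEEproof}

\subsection{Achievability proof of Theorem 1}\label{sec:a1}

For $N\ge3$, we use one-time pads as in \cite{PCC}. Each $Z_k$ is a key, and the server sends $Y_k=Z_k-W_{d_k}$ for all $k\in[K]$. Every user decodes. The signal is uniform given $\mathbf W$, so Lemma~\ref{lem:count} applies with $U=Z_k$.

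For $N=2$, we follow \cite{FLK} and save one transmission by making the $Y_k$ sum to zero. Let $Z_1,\ldots,Z_{K-1}$ be keys, and define $Z_K$ by
\[
Z_1+\cdots+Z_K=W_1+W_2.
\]
Each cache is then independent of $\mathbf W$. For a constant demand, the server sends the requested file, and Lemma~\ref{lem:count} applies with $U=X_{\mathbf d}$.

For any other demand, choose nonzero $a_1,\ldots,a_K\in\mathbb F$ with $\sum_{k:d_k=n}a_k=1$ for $n=1,2$. This can be done by repeatedly splitting $1$, because in a field with at least three elements every nonzero element is a sum of two nonzero elements. The values $Y_k=Z_k-a_kW_{d_k}$ sum to zero, so the server sends only $Y_1,\ldots,Y_{K-1}$. Every user $k$ then knows $Y_k$ and decodes $W_{d_k}=(Z_k-Y_k)/a_k$. The signal is uniform given $\mathbf W$, so Lemma~\ref{lem:count} applies with $U=Z_k$.

\subsection{Achievability proof of Theorem 2}\label{sec:a2}

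\subsubsection{Motivating example $N=2$, $K=3$}
Write $W_2-W_1=T_1+T_2+T_3$ with $T_1,T_2$ keys, and let user $k$ store the two shares other than $T_k$. For the demand $(2,1,1)$, the server sends $W_1+T_1$. Users 2 and 3 subtract $T_1$ to get $W_1$, and user 1 adds $T_2+T_3$ to get $W_2$.

\subsubsection{General scheme}
The following is the scheme of \cite{FLK} in symmetric coordinates. For each $n\in[2:N]$, let $T_{1,n},\ldots,T_{K-1,n}$ be keys and define $T_{K,n}$ by
\begin{equation}\label{eq:add}
W_1+\sum_{j=1}^KT_{j,n}=W_n.
\end{equation}
Put $T_{j,1}=0$ for all $j$, so that \eqref{eq:add} also holds for $n=1$. The caches and the signal are
\[
Z_k=(T_{j,n}:j\ne k,\ n\in[2:N]),\qquad X_{\mathbf d}=W_1+\sum_{j=1}^KT_{j,d_j}.
\]
Thus $M=(N-1)(K-1)$ and $R=1$. By \eqref{eq:add}, user $k$ decodes
\[
W_{d_k}=X_{\mathbf d}+\sum_{j\ne k}(T_{j,d_k}-T_{j,d_j}).
\]
Given $\mathbf W$, any $K-1$ of the shares in \eqref{eq:add} are uniform, independently for different $n\ge2$. Hence $Z_k$ is independent of $\mathbf W$, and Lemma~\ref{lem:count} applies with $U=X_{\mathbf d}$.

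\subsection{Achievability proof of Theorem 3}\label{sec:a3}

We use the difference sharing of \cite{Joint} without its demand masks, and describe the shares by parity checks as in \cite{OW}. Below, $\mathcal L$ ranges over the $t$-subsets of $[K]$ and $\mathcal V$ over the $(t+1)$-subsets. Let $h=\binom{K-1}t$, and regard each file as a vector in $\mathbb F^h$. Choose distinct $x_{\mathcal L}\in\mathbb F$ and put $\mathbf g_{\mathcal L}=(1,x_{\mathcal L},\ldots,x_{\mathcal L}^{h-1})$. By the Vandermonde determinant, any $h$ of these vectors form a basis.

\textit{Placement:} Independently for each $n\in[2:N]$, draw shares $T_n^{\mathcal L}\in\mathbb F$ uniformly among the solutions of
\begin{equation}\label{eq:coset}
W_1+\sum_{\mathcal L}T_n^{\mathcal L}\mathbf g_{\mathcal L}=W_n.
\end{equation}
Put $T_1^{\mathcal L}=0$, and draw a key $S_{\mathcal V}$ for each $\mathcal V$. User $k$ stores the shares $T_n^{\mathcal L}$ with $n\ge2$ and $\mathcal L\ni k$, and the vector
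\[
Q_k=W_1-\sum_{\mathcal L\not\ni k}S_{\mathcal L\cup\{k\}}\mathbf g_{\mathcal L}.
\]

\textit{Delivery:} For each $\mathcal V$, the server sends
\[
Y_{\mathcal V}=S_{\mathcal V}+\sum_{i\in\mathcal V}T_{d_i}^{\mathcal V\setminus\{i\}}.
\]
Thus $M=1+(N-1)\binom{K-1}{t-1}/h$ and $R=\binom K{t+1}/h$, which is \eqref{eq:points}.

\textit{Correctness:} For $\mathcal L\not\ni k$, user $k$ knows every share in $Y_{\mathcal L\cup\{k\}}$ other than $T_{d_k}^{\mathcal L}$, so it obtains $S_{\mathcal L\cup\{k\}}+T_{d_k}^{\mathcal L}$. By \eqref{eq:coset}, it decodes
\[
W_{d_k}=Q_k+\sum_{\mathcal L\not\ni k}\bigl(S_{\mathcal L\cup\{k\}}+T_{d_k}^{\mathcal L}\bigr)\mathbf g_{\mathcal L}+\sum_{\mathcal L\ni k}T_{d_k}^{\mathcal L}\mathbf g_{\mathcal L}.
\]

\textit{Security:} The $h$ vectors $\mathbf g_{\mathcal L}$ with $\mathcal L\not\ni k$ form a basis. Hence every assignment of the shares with $\mathcal L\ni k$ extends to exactly one solution of \eqref{eq:coset}, and the shares cached by user $k$ are uniform given $\mathbf W$. Given $\mathbf W$ and all the shares, the keys make the signal uniform. So the cached shares and the signal are jointly independent of $\mathbf W$, and Lemma~\ref{lem:count} applies with $U=Q_k$.

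\section{Converse Proofs}\label{sec:conv}

Fix any scheme satisfying \eqref{eq:dec} and \eqref{eq:sec}. The observation of user $k$ determines $W_{d_k}$ and is independent of the tuple of the other files. Therefore
\begin{equation}\label{eq:hide}
H(W_{\mathcal I}\mid Z_k,X_{\mathbf d},W_{[N]\setminus\mathcal I})=|\mathcal I|\qquad\text{whenever } d_k\notin\mathcal I.
\end{equation}

The first lemma says that decoding uses up one unit of the cache and one unit of the signal. It is the analogue of \cite[Lemma~2]{Joint} for our model.

\begin{Lemma}[residual entropy]\label{lem:res}
For every user $k$ and every nonconstant demand $\mathbf d$,
\begin{align}
H(Z_k\mid X_{\mathbf d},W_{d_k})&\le M-1,\label{eq:resM}\\
H(X_{\mathbf d}\mid Z_k,W_{d_k})&\le R-1.\label{eq:resR}
\end{align}
In particular, $M\ge1$ and $R\ge1$.
\end{Lemma}
\begin{IEEEproof}
By \eqref{eq:sec}, the file $W_{d_k}$ is independent of $X_{\mathbf d}$, because some user does not request it. So, by \eqref{eq:dec},
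\[
M\ge H(Z_k\mid X_{\mathbf d})=H(W_{d_k},Z_k\mid X_{\mathbf d})=1+H(Z_k\mid X_{\mathbf d},W_{d_k}).
\]
The file $W_{d_k}$ is also independent of $Z_k$, because user $k$ could have requested another file. Exchanging $Z_k$ and $X_{\mathbf d}$ in the display gives \eqref{eq:resR}.
\end{IEEEproof}

The second lemma is an entropy version of the fact that the rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks.

\begin{Lemma}[triangular bound]\label{lem:tri}
For $m\ge0$ and any random variables $A_1,\ldots,A_m$, $B_1,\ldots,B_{m+1}$ and $C$ with finite alphabets,
\begin{equation}\label{eq:tri}
\sum_{k=1}^mH(A_k\mid B_k,C)\le H(B_{m+1}\mid C)+\sum_{1\le j<k\le m+1}H(A_j\mid B_k,C).
\end{equation}
\end{Lemma}
\begin{IEEEproof}
We omit the conditioning on $C$, which is present in every term. For $k\in[m]$,
\[
H(A_k\mid B_k)\le H(A_{[k]}\mid B_k)\le H(A_k\mid A_{[k-1]})+\sum_{j<k}H(A_j\mid B_k).
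\]
Sum over $k$, and use
\[
\sum_{k=1}^mH(A_k\mid A_{[k-1]})=H(A_{[m]})\le H(B_{m+1})+\sum_{j=1}^mH(A_j\mid B_{m+1}).
\]
\end{IEEEproof}

For $k\in[K]$ and $n\in[2:N]$, let $X_{k,n}$ be the signal sent when user $k$ requests $W_n$ and all the other users request $W_1$. These demands are nonconstant. We now apply Lemma~\ref{lem:tri} twice, first with caches as the $A_k$ and signals as the $B_k$, and then the other way round.

\subsection{Converse proof of Theorems 1 and 4}\label{sec:c1}

Let $m=K-2$ if $N=2$, and $m=K-1$ if $N\ge3$. Take
\[
C=(Z_K,W_{[N-1]}),\qquad A_k=Z_k,\quad B_k=X_{k,N}\quad(k\in[m]),\qquad B_{m+1}=X_{K-1,2}.
\]
User $K$ requests $W_1$ in all these demands. The three kinds of terms in \eqref{eq:tri} are bounded as follows.
\begin{itemize}
\item The pair $(A_k,B_k)$ determines $W_N$. So $H(A_k\mid B_k,C)\ge H(W_N\mid B_k,C)=1$, by \eqref{eq:hide} for user $K$.
\item For $j<k$, the file that user $j$ requests in the demand of $B_k$ is part of $C$. Indeed, it is $W_1$ unless $j=K-1$, in which case it is $W_2$ and $N\ge3$. So $H(A_j\mid B_k,C)\le M-1$, by \eqref{eq:resM}.
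\item $H(B_{m+1}\mid C)\le R-1$, by \eqref{eq:resR} for user $K$.
\end{itemize}
Lemma~\ref{lem:tri} gives
\begin{equation}\label{eq:buffer}
R+\binom{m+1}2(M-1)\ge m+1.
\end{equation}
At $M=1$ this reads $R\ge m+1$, the converse of Theorem~\ref{th:1}. For $N=2$ it rearranges to $(K-1)(K-2)M+2R\ge K(K-1)$, the converse of Theorem~\ref{th:4}.

\begin{Remark}
Conditioning on $Z_K$ is the anchor idea of \cite{Joint}. There the argument uses the signal of a constant demand, which in that model is independent of the files, and it gives $R\ge K$ at $M=1$ even for $N=2$. Here such a signal may be the requested file itself, so we end the chain with $X_{K-1,2}$. This choice accounts for the difference between $N=2$ and $N\ge3$.
\end{Remark}

\subsection{Converse proof of Theorem 2}\label{sec:c2}

Let $m=K-1$ and take
\[
C=W_1,\qquad A_k=(X_{k,2},\ldots,X_{k,N})\quad(k\in[K-1]),\qquad B_k=Z_k\quad(k\in[K]).
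\]
\begin{itemize}
\item The pair $(A_k,B_k)$ determines $W_{[2:N]}$. So $H(A_k\mid B_k,C)\ge H(W_{[2:N]}\mid Z_k,W_1)=N-1$, by \eqref{eq:hide} for any demand with $d_k=1$.
\item For $j<k$, user $k$ requests $W_1$ in the demands of all $N-1$ signals in $A_j$. So $H(A_j\mid B_k,C)\le(N-1)(R-1)$, by \eqref{eq:resR}.
\item $H(B_K\mid C)\le M$.
\end{itemize}
Lemma~\ref{lem:tri} gives
\begin{equation}\label{eq:rate}
M+(N-1)\binom K2(R-1)\ge(N-1)(K-1).
\end{equation}
Hence $R=1$ forces $M\ge(N-1)(K-1)$, and $R_S^\star(M)>1$ for every smaller $M$. Since $R\ge1$ by Lemma~\ref{lem:res}, the proofs of Theorems~\ref{th:1}--\ref{th:4} are complete.

\subsection{Converse proof of Theorem 5}\label{sec:c3}

In Section~\ref{sec:c2}, move the signal $X_{1,2}$ from $A_1$ into $C$, so that $A_1=(X_{1,3},\ldots,X_{1,N})$ and $C=(W_1,X_{1,2})$. For $K=3$, the idea of singling out one signal is used in \cite{Three}.
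\begin{itemize}
\item The pair $(A_1,B_1)$ determines $W_{[3:N]}$, and the other pairs $(A_k,B_k)$ still determine $W_{[2:N]}$. By \eqref{eq:hide} for the demand $(2,1,\ldots,1)$, the term $H(A_k\mid B_k,C)$ is at least $N-2$ for $k=1$, and at least $N-1$ for $k\in[2:K-1]$.
\item Each of the $K-1$ terms $H(A_1\mid B_k,C)$ with $k>1$ now involves one signal fewer. So the last sum in \eqref{eq:tri} is at most $\lambda(R-1)$, by \eqref{eq:resR}.
\item $H(B_K\mid C)\le M-1$, by \eqref{eq:resM}.
\end{itemize}
Lemma~\ref{lem:tri} gives $(N-1)(K-1)-1\le M-1+\lambda(R-1)$, which is the required bound.

\section{Conclusion}\label{sec:concl}

We gave a short proof of the two end-points of the secure coded caching tradeoff, of its first segment for two files, and of the general achievability theorem of \cite{FLK}. One count establishes the security of every scheme. One entropy inequality, used with caches and signals in either role, gives every converse. The same inequality determines the segment that ends at unit rate for all $N\ge2$ and $K\ge3$.

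\end{document}
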